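# Kähler–Einstein submanifolds of projective space: threefolds, codimension three, and small codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is conjectured that every Kähler–Einstein submanifold of a finite-dimensional complex projective space is an open part of a homogeneous one. We prove this for compact threefolds of any codimension. Without any completeness assumption, we also prove it in codimension three, and in every codimension c ≤ (n+2)/3, where n is the dimension. No symmetry is assumed.

## 1. Introduction

Give $\mathbb P^N$ the Fubini–Study form $i\partial\bar\partial\log|Z|^2$. Let $M$ be a connected immersed complex submanifold of dimension $n$ whose induced metric satisfies $\mathrm{Ric}=\lambda\omega$. We always assume that $M$ is *full*, that is, contained in no hyperplane. Put $c=N-n$.

**Homogeneity conjecture** ([LZ, Conjecture 4.2]; see [DS] for its history). *$M$ is an open part of a compact homogeneous submanifold.*

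### Previously known results

- **Codimension.** Smyth [Sm] and Chern [Ch] settled $c=1$ in 1967, and Tsukada [Ts] settled $c=2$ in 1986. The case $c=3$ was known for rotation invariant metrics (Salis [S1]). Hano [Ha] treated complete intersections.
- **Dimension.** Calabi [Ca] settled $n=1$. Caibăr and Loi [CL] recently settled compact surfaces.
- **Symmetry.** After partial results by several authors (see [DS]), the compact toric case was obtained in a 2026 preprint of Huang, as reported in [CL].
- **The sign of $\lambda$.** Hulin [H2] proved $\lambda>0$ for compact $M$. For general $M$ this is [ALL, Problem 1.4]. It is known that $\lambda\ne0$ [ALL], and that $\lambda>0$ if there is a nonzero local holomorphic Killing field [S2].

### New results

**Theorem A.** *Let $M$ be compact and $n=3$, with $N$ arbitrary. Then $M$ is one of*
$$\mathbb P^3,\qquad Q^3,\qquad \mathbb P^1\times\mathbb P^2,\qquad \mathbb P^1\times\mathbb P^1\times\mathbb P^1,\qquad \mathrm{Fl}(1,2;\mathbb C^3),$$
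*and its metric is homogeneous.*

The next two theorems do not assume that $M$ is complete.

**Theorem B.**

1. *If $c\le n+1$, then $\lambda>0$, and the germs of $M$ extend to a compact Einstein submanifold.*
2. *If $n\ge 3c-2$, then $c\le1$. Hence $M$ is an open part of $\mathbb P^n$ or of the standard quadric $Q^n$.*

**Theorem C.** *If $c=3$, then, up to a unitary transformation, $M$ is an open part of the standard rational normal quartic in $\mathbb P^4$, the Veronese surface in $\mathbb P^5$, or the Grassmannian $G(2,5)\subset\mathbb P^9$.*

The Grassmannian has $n=3c-3$, so the bound in Theorem B(2) is sharp for $c=3$. The conjecture in arbitrary dimension and codimension remains open. In particular, we do not exclude noncompact surfaces or threefolds of large codimension.

### Method

Jentsch and Weingart [JW] treat Bochner's Kähler normal coordinates as one object depending on its centre, and extract information by moving the centre. We also let the centre vary, but work globally. On a compact projective submanifold the normal coordinates are rational in the point and in the conjugate of the centre. The Einstein equation fixes the pole order of their Jacobian along each component of the polar divisor. In dimension three we compute these orders independently, and this determines $M$.

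The use of Bochner coordinates and the Gauss map for Einstein submanifolds is due to Hulin [H1, H2]. Rank comparisons for the Gauss kernel appear in [CL] for del Pezzo surfaces. The algebra of finite-rank kernels goes back to Umehara. The count of lines in Section 4 is in the spirit of work of Ein and of Ionescu–Russo.

## 2. Results we quote

**(F1)** For $n\ge2$, an Einstein germ in $\mathbb P^N$ extends to a complete immersed Einstein submanifold [H1, Proposition 4.5]. The constant $\lambda$ is rational ([H1, Proposition 5.1]; see also [LM, Corollary 1.6]). If $M$ is compact, then $\lambda>0$ [H2]. For $n=1$, $M$ is an open part of a standard rational normal curve [Ca], so we assume $n\ge2$ below.

**(F2)** A Kähler–Einstein Fano manifold has reductive automorphism group [Ma]. In particular it is not the blow-up of a projective space along a linear subspace of codimension at least two. If $M$ is biholomorphic to a rational homogeneous manifold, its Einstein metric is homogeneous [BM]. By Calabi's rigidity theorem [Ca], the full immersion is then the standard one, and $N+1=h^0(M,\mathcal O(1))$.

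**(F3)** Let $-K_M=kH$ with $H$ ample. If $k\ge n$, then $M$ is $\mathbb P^n$ or $Q^n$, and $h^0(H)\le n+2$ (Kobayashi–Ochiai). If $k=n-1\ge2$, then $h^0(H)=H^n+n-1$, and:

- for $n=3$ and Picard number at least two, $M$ is $(\mathbb P^1)^3$, $\mathrm{Fl}(1,2;\mathbb C^3)$, or the blow-up of $\mathbb P^3$ at a point;
- for $n\ge4$ and $H^n\ge5$, $M$ is $\mathbb P^2\times\mathbb P^2$, $G(2,5)$, or a linear section of $G(2,5)$.

See [IP, Chapter 3]. The linear sections of dimensions four and five have no Kähler–Einstein metric [Fu].

**(F4)** A Fano $n$-fold is covered by rational curves $\Gamma$ with $-K\cdot\Gamma\le n+1$. Rational curves of bounded degree through a general point are free [Ko]. Suppose a Fano threefold of Picard number at least two has an extremal ray all of whose curves satisfy $-K\cdot\Gamma\ge3$. Then it is a $\mathbb P^2$-bundle over $\mathbb P^1$ [Mo], hence $\mathbb P^1\times\mathbb P^2$ or the blow-up of $\mathbb P^3$ along a line.

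**(F5)** An immersion of a connected compact $n$-fold in $\mathbb P^N$ with $N<2n$ is an embedding [FH]. A hyperplane is tangent to a smooth, full, closed subvariety of codimension $c$ along a set of dimension at most $c-1$ (Zak's theorem on tangencies [Za]).

## 3. Normal coordinates with a moving centre

Let $M'$ be the conjugate complex manifold of $M$, with local holomorphic coordinates $w_1,\dots,w_n$. Let $f$ be a local holomorphic lift of the immersion to $\mathbb C^{N+1}$. Put
$$F=f\wedge\partial_1f\wedge\dots\wedge\partial_nf,\qquad B(z,w)=\langle f(z),f(w)\rangle,\qquad W(z,w)=\langle F(z),F(w)\rangle .$$
The kernels $B$ and $W$ are holomorphic on $M\times M'$. Define
$$\eta_k=\partial_{w_k}\log B,\qquad \Omega=\partial_z\partial_w\log B=(\partial\eta_k/\partial z_j).$$
The Schur complement formula gives
$$\det\Omega=W/B^{n+1}.\tag{1}$$

Fix a centre $p$. After a unitary transformation we can take $f(z)=(1,z,G(z))$ with $G=O(|z|^2)$. Then $\log|f|^2-|z|^2$ contains only terms of bidegree at least $(2,2)$. So the $z_k$ are the Kähler normal coordinates at $p$, and $\eta_k(z,p)=z_k$. Thus, up to an affine change, $\eta(\cdot,w)$ is the normal coordinate system centred at $w$.

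Put $a=n+1-\lambda$. By (1), the Einstein equation says that $|F|^2=|u|^2|f|^{2a}$ for a local holomorphic function $u$. Polarize this identity and set $w=p$. In the normal form above $B(z,p)=W(z,p)=1$, so $u$ is a constant of modulus one. Hence, near $(p,p)$,
$$W=B^a.\tag{2}$$
Also $a\ge0$, since $|F|\ge1$.

If $M$ is compact, $B$ and $W$ are global sections of line bundles on $M\times M'$. Their pointwise norms satisfy $\log\|W\|=a\log\|B\|$ near the diagonal. By real analyticity this holds on the whole connected complement of their zero sets. Therefore $\operatorname{div}W=a\operatorname{div}B$. With $D=\operatorname{div}B$, we obtain
$$\operatorname{div}\big(\det\Omega\;dz_1\wedge\dots\wedge dz_n\wedge dw_1\wedge\dots\wedge dw_n\big)=-\lambda D.\tag{3}$$

## 4. Proof of Theorem B

Let $V\subset\mathbb P^N$ be the Zariski closure of $M$. It is irreducible and full, of dimension $d\ge n$.

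**Lemma 1.** *If $a$ is not an integer, then $2d\le N$.*

*Proof.* Write $a=r/q$ in lowest terms, with $q\ge2$. Let $X$ be the affine Zariski closure of the germ $z\mapsto(f(z),F(z))$ in normal form. It dominates $V$. By (2), the polynomial identity $W^q=B^r$ holds on $X\times X'$, where primes denote conjugates.

Consider the hypersurface
$$Z=\{(x,y)\in V\times V':\langle x,y\rangle=0\}.$$
It misses the diagonal. So no component of $Z$ is the preimage of a divisor in one factor, and every component dominates both factors.

By generic smoothness, a general point of any component of $Z$ is a smooth point of $V\times V'$. It also lifts to a point where $X\times X'\to V\times V'$ is smooth. If $B$ vanishes to order $m$ there, then $q$ divides $rm$. Hence $m\ge2$.

Consequently $x$ is orthogonal to the affine tangent space $\widehat T_yV$ at general points of $Z$. By continuity this holds for all $(x,y)\in Z$ with $y$ a smooth point of $V$. For such $y$, the hyperplane section $V\cap y^\perp$ has dimension $d-1$ and lies in $\mathbb P(\widehat T_yV^\perp)=\mathbb P^{N-d-1}$. Thus $2d\le N$. ∎

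**Lemma 2.** *Suppose $a$ is an integer. Then $a\le c$, and $a\le c-1$ if $c\ge2$.*

*Proof.* The case $c=0$ is trivial, so let $c\ge1$.

The functions $W(\cdot,w)$ span the same space as the coordinates of $F$. The functions $B(\cdot,w)^a$ span the same space as the monomials of degree $a$ in the coordinates of $f$. By (2), the Hilbert function of $V$ therefore satisfies
$$h_V(a)\le\binom{N+1}{n+1}.$$

The variety $V$ contains a full irreducible subvariety $Y$ of dimension $n$. A general zero-dimensional linear section of $Y$ spans $\mathbb P^c$, so its Hilbert function is at least $c+1$ in positive degrees. For a general hyperplane $H$ we have $h_Y(k)-h_Y(k-1)\ge h_{Y\cap H}(k)$. Applying this $n$ times shows that the Hilbert series of $Y$ dominates $(1+ct)/(1-t)^{n+1}$ coefficientwise. Hence
$$\binom{n+a}{n}+c\binom{n+a-1}{n}\ \le\ \binom{n+c+1}{n+1}=\binom{n+c}{n}+\frac{n+c}{n+1}\binom{n+c-1}{n}.$$
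The left side increases strictly with $a$. Moreover $c\ge(n+c)/(n+1)$, with strict inequality for $c\ge2$. Both assertions follow. ∎

**Proof of Theorem B(1).** Let $c\le n+1$. If $a$ is an integer, Lemma 2 gives $a\le n$, so $\lambda\ge1$. The complete continuation in (F1) is then compact by Myers' theorem.

Otherwise Lemma 1 gives $2d\le2n+1$, so $d=n$. Every germ of the complete continuation is then a smooth local branch of $V$. The continuation therefore maps by a local biholomorphism onto an open subset $U$ of the normalization $V^\nu$, and $U$ is complete in the induced metric.

Any two points of $V^\nu$ are joined by a piecewise analytic arc, and such an arc has finite length in $\mathbb P^N$. An arc of finite length cannot leave the complete manifold $U$. Hence $U=V^\nu$ is compact, and $\lambda>0$ by (F1). ∎

**Proof of Theorem B(2).** Suppose that $c\ge2$ and $n\ge3c-2$. Then $c<n$. By Lemmas 1 and 2, $a$ is an integer and $a\le c-1$.

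By part (1) and (F5), we may take $M$ compact and embedded, with $-K_M=\lambda H$, where $H=\mathcal O(1)$. Since $\lambda\ge n+2-c>(n+1)/2$, (F4) shows that $M$ is covered by lines. The lines through a general point $x$ are free, and form a family of dimension $\lambda-2=n-1-a$.

The bundle $E=\mathbb C^{N+1}/\widehat TM$ is globally generated of rank $c$, with $c_1(E)=aH$. On a line $\ell\subset M$ it therefore has at least $c-a$ trivial summands. A homomorphism $E|_\ell\to\mathcal O_\ell$ is a linear form vanishing on $\widehat T_yM$ for every $y\in\ell$. So the hyperplanes tangent to $M$ along all of $\ell$ form a projective space of dimension at least $c-a-1\ge0$.

Let $I$ be the variety of pairs $(\ell,\Pi)$, where $x\in\ell\subset M$ and $\Pi$ is a hyperplane tangent to $M$ along $\ell$. We have shown that
$$\dim I\ge(n-1-a)+(c-a-1).$$
On the other hand, the hyperplanes tangent at $x$ form a $\mathbb P^{c-1}$. By (F5), the contact locus of each has dimension at most $c-1$. The lines through $x$ in that locus therefore form a family of dimension at most $c-2$. Hence $\dim I\le2c-3$.

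Comparing the two bounds gives $n\le c+2a-1\le3c-3$, a contradiction. So $c\le1$, and the last assertion is the theorem of Smyth and Chern. ∎

## 5. The polar divisor of the normal coordinates

Now let $M$ be compact, hence Fano. Decompose $D$ into prime divisors:
$$D=\sum m_iD_i,\qquad B=\prod B_i^{m_i},\qquad e_i=\lambda m_i .$$
By (3), **$e_i$ is the order of the pole of $\det\Omega$ along $D_i$**. In particular it is a positive integer. Write $D_{i,z}\subset M'$ and $D_i^w\subset M$ for the slices of $D_i$.

**Lemma 3.**

1. *$\mathcal O(D_i)=L_i\boxtimes L_i'$, where $L_i$ is nontrivial and base point free and $L_i'$ is its conjugate. Moreover*
$$-K_M=\sum e_iL_i.\tag{4}$$
2. *Let $\varphi_i:M\to S_i$ be the morphism with connected fibres defined by $L_i$. Then $D_i$ is the preimage of a prime divisor $\Delta_i\subset S_i\times S_i'$, and it dominates both $M$ and $M'$.*
3. *If $\varphi_i(z)$ is general, every prime component $G$ of $D_{i,z}$ is numerically a positive multiple of $L_i'$.*
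4. *For such $G$, the map $\varphi_i$ is locally constant on the set $\{x\in M:G\subset D_{i,x}\}$.*

*The same statements hold with $M$ and $M'$ exchanged.*

*Proof.* Since $M$ is Fano, $\operatorname{Pic}(M\times M')=\operatorname{Pic}M\oplus\operatorname{Pic}M'$ and $\operatorname{Pic}M=H^2(M,\mathbb Z)$. The section $B_i$ has no zero on the diagonal, so its bundle is topologically trivial there. Thus its two factors are conjugate. The section $B_i(\cdot,x)$ does not vanish at $x$, so $L_i$ is base point free. Equation (4) follows from (3). Statement 2 follows from the Künneth formula.

Since $D_i$ is irreducible, monodromy permutes the components of a general slice transitively. They therefore have the same class, which proves 3.

The closed algebraic set in 4 is disjoint from the conjugate of $G$, because $D_i$ misses the diagonal. By 3, $L_i$ has degree zero on every curve in that set. This proves 4. ∎

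Put $d_i=\dim S_i$. At a general point of $D_i$, a reduced local equation $h$ has $d_zh\ne0$ and $d_wh\ne0$. Let $T=\ker d_zh$ and $T'=\ker d_wh$. The *Levi form* is
$$\partial_z\partial_wh:\ T\times T'\to\mathbb C.$$
Let $r_i$ be its generic rank. Then $r_i\le d_i-1$.

The one-form $\theta=d_zh|_{D_i}$ has kernel $T\oplus T'$. On this kernel $d\theta$ is, up to sign, the Levi pairing. Thus the null spaces of the Levi form define the characteristic foliation of $\theta$. Its leaves are locally products $C\times C'$, with $C\subset M$ and $C'\subset M'$ of dimension $n-1-r_i$.

**Lemma 4.**

1. *If $r_i=0$, then $d_i=1$.*
2. *Suppose $r_i=d_i-1$, and put $\widetilde B=B/B_i^{m_i}$. Then $e_i\le d_i+1$. Equality holds exactly when $\partial_z\partial_w\log\widetilde B$ is generically nondegenerate on the general fibre of $D_i\to\Delta_i$.*

*Proof.* If $r_i=0$, the leaves $C\times C'$ are products of hypersurface germs. So the slices $D_{i,x}$ for $x\in C$ share a component. By Lemma 3(4), $\varphi_i$ is constant on a hypersurface germ through a general point. Hence $d_i=1$.

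For 2, use coordinates adapted to $\varphi_i$ and its conjugate $\varphi_i'$. Then $\Omega$ is the sum of the holomorphic matrix $\partial_z\partial_w\log\widetilde B$ and the $d_i\times d_i$ block
$$m_i\left(\frac{h_{zw}}h-\frac{h_z\otimes h_w}{h^2}\right),\qquad h=B_i .$$
A $k\times k$ minor of this block has pole order at most $k+1$. Its determinant has pole order exactly $d_i+1$, because the Levi form of $\Delta_i$ is nondegenerate. The coefficient of $h^{-d_i-1}$ in $\det\Omega$ is therefore a unit times the determinant of the complementary block. ∎

## 6. Proof of Theorem A

Let $n=3$. We show that either some $e_i\ge3$, or all $e_i$ equal $2$.

### Components with $d_i=3$

**Proposition 5.** *If $d_i=3$, then $e_i\ge3$.*

*Proof.* By Lemma 4, $r_i\ne0$, and $r_i=2$ gives $e_i=4$. So assume $r_i=1$, and work near a general point of $D_i$.

*A local equation.* By the Pfaff–Darboux theorem, the local leaf space $J$ of the characteristic foliation is a contact threefold. The slices $\{z\}\times D_{i,z}$ and $D_i^w\times\{w\}$ project to Legendrian curves in $J$. For $(z,w)\in D_i$ these curves meet, and their tangents span the contact plane.

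Choose Darboux coordinates in which the curves are the 1-jets of functions $s\mapsto\alpha(z,s)$ and $s\mapsto\beta(w,s)$. Since their tangents differ, $\alpha_{ss}\ne\beta_{ss}$. So $\alpha-\beta$ has a unique nearby critical point $s(z,w)$, and its critical value $h(z,w)$ vanishes on $D_i$.

The maps $(z,s)\mapsto(s,\alpha,\alpha_s)$ and $(w,s)\mapsto(s,\beta,\beta_s)$ are submersions onto $J$, with fibres $C$ and $C'$. In particular $\alpha_z,\alpha_{zs}$ are independent, as are $\beta_w,\beta_{ws}$. Differentiating $h$ gives
$$h_z=\alpha_z,\qquad h_w=-\beta_w,\qquad h_{zw}=\frac{\alpha_{zs}\otimes\beta_{ws}}{\alpha_{ss}-\beta_{ss}}.\tag{5}$$
Thus $h$ is a reduced equation of $D_i$.

On a leaf $C\times C'$ the critical point is a constant $s_0$. Put $y=\alpha_{ss}(\cdot,s_0)$ on $C$ and $y'=\beta_{ss}(\cdot,s_0)$ on $C'$.

*On a general leaf, $y$ and $y'$ are nonconstant.* Suppose $y$ is constant on all leaves. Then all the functions $\alpha(z,\cdot)$ satisfy one second-order equation $\alpha_{ss}=\Phi(s,\alpha,\alpha_s)$. Hence $\alpha(z,\cdot)$, and with it the germ of $D_{i,z}$, is independent of $z\in C$. By Lemma 3(4), $\varphi_i$ is constant on $C$. This contradicts $d_i=3$. The argument for $y'$ is the same.

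*The pole order.* Write $B_i=hv$. Then $B=h^{m_i}u$, where $u=v^{m_i}\widetilde B$ is a unit. By (5),
$$\Omega=m_i\frac{\alpha_z\otimes\beta_w}{h^2}+m_i\frac{\alpha_{zs}\otimes\beta_{ws}}{h\,(\alpha_{ss}-\beta_{ss})}+\partial_z\partial_w\log u .$$
The coefficient of $h^{-3}$ in $\det\Omega$ is a unit times the restriction of $\partial_z\partial_w\log u$ to $C\times C'$. If $e_i\le2$, this restriction vanishes, so
$$u|_{C\times C'}=u_1(z)\,u_2(w).$$

Let $R=\mathcal O_C\otimes\mathcal O_{C'}$ be the algebra of germs that are *finite* sums of products of a function of $z$ and a function of $w$. It contains the restrictions of all the $B_j$ and of their derivatives.

On the leaf we have $d_zB_i=v\,\alpha_z(z,s_0)$, so $v\in R$. Since $v^{m_i}\widetilde B=u_1u_2$, the element $v$ is invertible in $R$.

Choose a vector field $\xi$ along $C$ with $\alpha_z(\xi)=0$ and $\alpha_{zs}(\xi)=1$. Choose $\xi'$ along $C'$ in the same way for $\beta$. By (5),
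$$(\partial_z\partial_wB_i)(\xi,\xi')=\frac{v}{y-y'} .$$
Therefore $1/(y-y')\in R$. This is impossible. Since $y$ and $y'$ are nonconstant, Cauchy's determinant shows that this kernel has nonzero minors of every size. Hence $e_i\ge3$. ∎

### Components with $d_i=2$

**Proposition 6.** *Suppose all $e_i\le2$ and $d_1=2$. Then $D$ has exactly two components, and both have $e_i=2$.*

*Proof.* By Proposition 5, all $d_i\le2$. By Lemma 4(1), $r_i=1$ whenever $d_i=2$.

For general $(x,t)\in\Delta_1$, put $C=\varphi_1^{-1}(x)$ and $C'_t=(\varphi_1')^{-1}(t)$. These are smooth rational curves, and (4) gives
$$\sum_{j\ne1}e_j\,L_j\cdot C=-K_M\cdot C=2.\tag{6}$$
Since $e_1<3$, Lemma 4(2) shows that $\partial_z\partial_w\log(B/B_1^{m_1})$ vanishes on $C\times C'_t$. A component of the zero divisor that dominated both factors would give this form a double pole. So for $j\ne1$, the curve $D_j\cap(C\times C'_t)$ is a union of rulings.

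*Step 1: there is only one ruling of the form $\{z\}\times C'_t$.*

Fix a general $w\in C'_t$. The divisor $A=\sum_{j\ne1}e_jD_j^w|_C$ has degree two by (6). Choose coordinates $w_1,w_2$ on $S_1'$ with $\partial_{w_1}B_1\ne0$, and a coordinate $w_3$ along the fibres. Since $r_1=1$, the functions
$$x_1=B_1(\cdot,w),\qquad x_2=\frac{\partial_{w_2}B_1}{\partial_{w_1}B_1}(\cdot,w)$$
are coordinates on $S_1$ near $x$. By (3), near $C$ we have
$$d\eta_1\wedge d\eta_2\wedge d\eta_3=x_1^{-e_1}\,dx_1\wedge dx_2\wedge\nu,$$
where the relative one-form $\nu$ restricts on $C$ to a form with divisor $-A$.

Let $\gamma\subset C$ be a small circle around a point of $A$. Near $\gamma$ the functions $X_1=1/\eta_1$, $X_2=\eta_2/\eta_1$ and $\eta_3$ are holomorphic. The ratio $X_1/x_1$ is a unit that is constant on $C$, and $X_2=x_2$ where $x_1=0$. So $X_1$, $X_2$ and a fibre coordinate form a coordinate system near $\gamma$. In it,
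$$d\eta_1\wedge d\eta_2\wedge d\eta_3=-X_1^{-3}\,dX_1\wedge dX_2\wedge d\eta_3 .$$
Expand $\eta_3=\sum b_kX_1^k$. Comparing leading terms shows that $\nu|_\gamma$ is a constant multiple of $db_{3-e_1}|_\gamma$.

Thus $\nu|_C$ has no residues. It therefore has no simple pole, and $A=2\zeta$ for a single point $\zeta=\zeta(x,t)$. We obtain a rational map $\zeta:\Delta_1\dashrightarrow M$ with $\varphi_1(\zeta(x,t))=x$ and
$$C'_t\subset D_{j,\zeta(x,t)}\quad\text{whenever }L_j\cdot C>0.\tag{7}$$
Fix such an index $j$.

*Step 2: $\zeta$ is dominant.*

Otherwise, for general $x$, the map $\zeta$ is constant on a component of the slice $\Delta_{1,x}$. By (7), $D_{j,\zeta}$ then contains a component $G$ of $D_{1,\zeta}$.

Since $d_j\le2$, through a general point of $M'$ there is a curve contracted by $\varphi_j'$. This curve misses $D_{j,\zeta}$, hence misses $G$. By Lemma 3(3), it is also contracted by $\varphi_1'$, so it is a general fibre of $\varphi_1'$. This contradicts $L_j\cdot C>0$.

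*Step 3: $d_j=2$, and $j$ is unique.*

Near a general point $z\in M$, the map $\zeta$ has a local inverse $z\mapsto(\varphi_1(z),\tau(z))$, and $\tau$ is a submersion to $S_1'$. By (7), $C'_{\tau(z)}\subset D_{j,z}$.

The map $\varphi_j'$ is nonconstant on this curve and sends it into a proper closed subset of $S_j'$. Hence $d_j=2$.

Let $G_t$ be the surface swept out by the fibres of $\varphi_j'$ through general points of $C'_t$. Then $G_{\tau(z)}$ is a component of $D_{j,z}$. By Lemma 3(4), the fibres of $\tau$ are open parts of fibres of $\varphi_j$.

The map $\tau$ does not depend on $j$. It determines the general fibres of $\varphi_j$, hence the surfaces $G_t$. It therefore determines $D_j$, which is the Zariski closure of $\bigcup_z\{z\}\times G_{\tau(z)}$. So exactly one index $j$ has $L_j\cdot C>0$.

*Step 4: $e_j=2$.*

The pairs $(\varphi_j(z),\varphi_j'(w))$ with $w\in C'_{\tau(z)}$ fill an open subset of $\Delta_j$. The Levi form of $\Delta_j$ is generically nonzero. So, for general $z$, the line $\ker d_zB_j\subset T_{\varphi_j(z)}S_j$ varies as $w$ moves along $C'_{\tau(z)}$.

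The line $d\varphi_j(T_zC)$ does not depend on $w$. Thus, for general $w$, the section $B_j(\cdot,w)|_C$ has a simple zero at $z=\zeta$. Since $A=2\zeta$ and $j$ is unique, $e_j=2$.

*Step 5: conclusion.*

Apply Steps 1–4 to $D_j$ in place of $D_1$. The general fibre $C_j$ of $\varphi_j$ is not a fibre of $\varphi_1$, so $L_1\cdot C_j>0$. Therefore $e_1=2$, and any third component $D_k$ has $L_k\cdot C=L_k\cdot C_j=0$.

For such $k$, the map $\varphi_k'$ is constant on each general $G_t$. These surfaces sweep out a Zariski dense subset of $M'$. Any two of them meet, by Lemma 3(3) and $L_j^2\not\equiv0$. So $\varphi_k'$ is constant, which is impossible. There is no third component. ∎

### Components with $d_i=1$

**Proposition 7.** *If all $d_i=1$, then all $e_i=2$.*

*Proof.* Write $\Omega=\sum\Omega_j$, where $\Omega_j=m_j\partial_z\partial_w\log B_j$. Each $\Omega_j$ is a multiple of $d\varphi_j\otimes d\varphi_j'$. We prove the following claim by induction on $k$.

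> Let $X\subset M$ and $X'\subset M'$ be smooth irreducible subvarieties of dimension $k$. Let $I$ be a set of indices $j$ for which $\varphi_j|_X$ and $\varphi_j'|_{X'}$ are nonconstant. Suppose that for some $j_1,\dots,j_k\in I$ the corresponding maps are algebraically independent on both $X$ and $X'$. Then $\det\sum_{j\in I}\Omega_j$ is nonzero on $X\times X'$. If $k\ge1$, it has a double pole along each component $E$ of $D_{j_1}\cap(X\times X')$.

For $k=0$ the determinant is $1$. Let $k\ge1$. The divisor $E$ dominates both factors. If $E\subset D_j$, then $d\varphi_j$ is proportional to $d\varphi_{j_1}$ on $X$, and likewise on $X'$.

The terms with a pole along $E$ therefore add up to a form of rank one. This form has a double pole, because all $m_j$ are positive. Up to a unit, the coefficient of the double pole in the determinant is the determinant of the remaining terms restricted to $Y\times Y'\subset E$. Here $Y$ and $Y'$ are components of general fibres of $\varphi_{j_1}|_X$ and $\varphi_{j_1}'|_{X'}$.

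Terms for which $\varphi_j|_Y$ or $\varphi_j'|_{Y'}$ is constant restrict to zero. The indices $j_2,\dots,j_k$ remain, and their maps are independent on $Y$ and $Y'$. So the coefficient is nonzero by induction. This proves the claim.

Since $\sum L_i$ is ample, any $\varphi_i$ can be completed to three algebraically independent maps. Apply the claim with $X=M$ and $X'=M'$. ∎

### End of the proof

Suppose first that some $e_i\ge3$. If $M$ has Picard number one, (4) shows that its index is at least three. So $M$ is $\mathbb P^3$ or $Q^3$.

If the Picard number is at least two, choose an extremal ray on which $L_i$ is positive. All $L_j$ are nef, so (4) gives $-K_M\cdot\Gamma\ge3$ for every curve $\Gamma$ in that ray. By (F4) and (F2), $M=\mathbb P^1\times\mathbb P^2$.

Now suppose that all $e_i\le2$. By Proposition 5, all $d_i\le2$, so $M$ has Picard number at least two. By Propositions 6 and 7, all $e_i=2$. Hence $-K_M=2\sum L_i$. By (F3) and (F2), $M$ is $(\mathbb P^1)^3$ or $\mathrm{Fl}(1,2;\mathbb C^3)$.

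In every case the metric is homogeneous by (F2). ∎

## 7. Proof of Theorem C

Let $c=3$. The case $n=1$ is Calabi's theorem, and Theorem B(2) excludes $n\ge7$. For $2\le n\le6$, Theorem B(1) lets us assume that $M$ is compact. Put $H=\mathcal O(1)$, which is proportional to $-K_M$.

**The case $n=3$.** Theorem A and (F2) would give $h^0(H)=7$. The possible values are $4,10,\dots$ on $\mathbb P^3$ and $5,14,\dots$ on $Q^3$. On the other three manifolds they are at least $8$. So this case does not occur.

**The case $n=2$.** Here $M$ is $\mathbb P^2$ or $\mathbb P^1\times\mathbb P^1$. This is the theorem of [CL], and it also follows from Theorem A. Indeed, $\lambda$ is positive and rational, so a suitable Segre–Veronese immersion of $M\times\mathbb P^1$ is Einstein. Hence $M$ has Picard number at most two, and (F2) excludes the blow-up of $\mathbb P^2$ at a point. The condition $h^0(H)=6$ leaves only the Veronese surface.

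**The cases $n=4,5,6$.** Since $c<n$, Lemmas 1 and 2 give $a\in\{0,1,2\}$. Fullness gives $h^0(H)\ge n+4$. By (F3), $a=2$ and $H^n\ge5$, and $M$ is $\mathbb P^2\times\mathbb P^2$ or $G(2,5)$. The first has $h^0(H)=9$, so its codimension is four by (F2). Thus $M=G(2,5)$, with its Plücker embedding. ∎
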